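# Force chain splitting and merging in granular materials: a derivation of stable large scale elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchaud, Claudin, Levine and Otto obtained elastic-like stress equations from a Boltzmann equation for splitting force chains. Their derivation omits merging, relies on a truncation, and gives a Poisson ratio that no stable solid can have. We treat the full nonlinear equation, with merging, continuous directions and arbitrary texture, for reference networks that are statistically invariant under reversal of the chains and under spatial inversion. We prove, without any closure, that positive solutions exist for small mean free path and converge to an explicit constitutive law. Its linear part is classical elasticity, with a symmetric, positive definite elastic tensor. For isotropic networks whose three chains at a vertex are interchangeable, the Poisson ratio lies in $[1/3,7/9]$ in two dimensions, both bounds being sharp, and in $[1/4,3/7]$ in three. Around homogeneous states with a net chain orientation, the same equation is hyperbolic at large scales.

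## 1 Introduction

Force balance alone does not determine how a packing of hard grains carries a load, and two kinds of theory compete to supply the missing equations. Elasticity is elliptic, and its response to a point force has one broad maximum. It relies on a displacement field, which is hard to define for undeformable grains. The stress-only theories [1,2] assume instead a local relation such as $\sigma_{xx}=c_0^2\sigma_{zz}$. They are hyperbolic and predict two sharp peaks. Experiments find two peaks in ordered packings and one in disordered packings [3].

Bouchaud, Claudin, Levine and Otto [4] connected the two pictures through a Boltzmann equation for oriented force chains that split on defects. Neglecting merging and truncating an angular expansion, they found equations of elastic form in which the mean chain vector $J$ replaces the displacement. Their Poisson ratio obeys $\nu\ge 1/(D-1)$ in dimension $D$, outside the stable range. They concluded that the stresses do not derive from a minimum principle.

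Socolar, Schaeffer and Claudin [5] then showed that merging is indispensable, since splitting alone makes the chain density diverge in large samples. They solved a nonlinear model with six directions and found two diffusively broadening peaks around its generic homogeneous states. Socolar [6] obtained homogeneous states for other discrete models, but not their response. Otto *et al.* [7] extended the truncated splitting theory to anisotropic media. They left open whether the response around a solution of the nonlinear equation is elliptic or hyperbolic. Roichman, Levine and Yavneh [8] included merging and reached a nonlinear constitutive relation, again by truncating a near-isotropic expansion. More recent field theories [9] also give elasticity without displacements, with coupling constants taken as input.

Our purpose is to derive the large scale equations with merging included and with controlled errors. The physical assumption is that the orientation of the chains carries no information in the unperturbed network. This hypothesis is mentioned in [5] and left unexplored there. We show that it leads to

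$$\delta\sigma_{\alpha\beta}=-\lambda\,C_{\alpha\beta\gamma\delta}\nabla_\gamma U_\delta+\tfrac12N_{\alpha\beta\gamma\delta}U_\gamma U_\delta ,\tag{1}$$

where $\lambda$ is the mean free path, $U$ is linear in $J$, and $C$ and $N$ are explicit. The tensor $C$ is that of a stable elastic solid, and the linear response minimizes an energy at every $\lambda$. The anomalous Poisson ratio of [4] therefore disappears. We also answer the question of [7] for these networks: the response is elliptic at $U=0$ and hyperbolic at every other homogeneous state.

The tools come from kinetic theory. The collision operator resembles that of three-phonon processes [10], the scaling is that of the incompressible limit of gases [11], and the variational principle is of the even-parity type used for neutrons [12].

## 2 The splitting and merging model: definition and homogeneous states

Let $D=2$ or $3$. A chain that carries a compression $f>0$ and is oriented along the unit vector $n$ is labelled by $k=fn$. Let $P(k,r)\,dk$ be the length of such chains per unit volume. The stress and the mean chain vector are

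$$\sigma_{\alpha\beta}=\int dk\,\tau_{\alpha\beta}P,\qquad \tau_{\alpha\beta}=fn_\alpha n_\beta,\qquad J=\int dk\,kP .$$

As in [4], each vertex joins three chains. A chain $k_1+k_2$ splits into $k_1$ and $k_2$ at a rate $S(k_1,k_2)/\lambda$ per unit length. The reverse process has rate coefficient $B(k_1,k_2)/\lambda$. Both functions are symmetric. Against a test function $\psi(k)$, the Boltzmann equation reads

$$\lambda\int dk\,\psi\;n\!\cdot\!\nabla P=\int dk_1dk_2\,\big[S\,P(k_1+k_2)-B\,P(k_1)P(k_2)\big]\Delta\psi,\tag{2}$$

with $\Delta\psi=\psi(k_1)+\psi(k_2)-\psi(k_1+k_2)$. This is the equation of [5,6], with rates allowed to depend on the intensities. Since $\Delta k=0$, it implies $\nabla\cdot\sigma=0$. For discrete models, integrals over $k$ become sums.

We study the response of a homogeneous prestressed network $P_0(k)$. Reversing all orientations turns a splitting $k\to(k_1,k_2)$ into a merging $(-k_1,-k_2)\to-k$. The inversion $r\to-r$ then restores the signs. If the network is statistically invariant under both operations, we have

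$$S\,P_0(k_1+k_2)=B\,P_0(k_1)P_0(k_2)\equiv W(k_1,k_2),\tag{3}$$

with $P_0(-k)=P_0(k)$ and $W(-k_1,-k_2)=W(k_1,k_2)$. We call such a network *reversible*. Only chains in the support of $P_0$ are considered, so $P_0$ and the vertex density $W/\lambda$ define the rates. A chain $k$ has mean length $\lambda/\omega(k)$, where

$$\omega(k)P_0(k)=\int dk'\,\big[W(k',k-k')+2W(k,k')\big].$$

We make three regularity assumptions.

1. $P_0$ is integrable and vanishes for $f>f_{\max}$. For some constant $b$, $W\le bP_0(k_1)P_0(k_2)$ and $W\le bP_0(k_1)P_0(k_1+k_2)$. Moreover $\omega\ge\omega_{\min}>0$.
2. Force is the only conserved quantity: if $\psi\in L^2(P_0)$ and $\int W(\Delta\psi)^2=0$, then $\psi=v\cdot k$ for some vector $v$.
3. There are enough directions: $\int P_0\,(\tau\!:\!E)^2>0$ for every nonzero symmetric matrix $E$.

These hold for any even $P_0$ and $W$ that lie between positive constants when all the intensities are below $f_{\max}$, and vanish otherwise. Indeed, applying $\partial^2/\partial k_1\partial k_2$ to $\Delta\psi=0$ shows that the Hessian of $\psi$ vanishes in the sense of distributions, which gives assumption 2. Isotropy is not required. The assumptions also hold for the six-fold model of [5], where $P_0=1$ on six unit vectors and $W=1/2$ on each ordered pair at $120^\circ$.

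Now set $g=P/P_0$ and take $\psi=\ln g$ in Eq. (2). With $g_1,g_2,g_3$ the values of $g$ at $k_1,k_2,k_1+k_2$, we obtain an H-theorem:

$$\lambda\nabla\cdot\!\int dk\;n\,P(\ln g-1)=-\int W\,(g_1g_2-g_3)\ln\frac{g_1g_2}{g_3}\le0 .$$

In a homogeneous state the right side vanishes, so $\Delta\ln g=0$. The homogeneous states with $\ln g$ bounded are therefore exactly

$$P_U(k)=P_0(k)\,e^{U\cdot k}.\tag{4}$$

We call $U$ the polarization. Discrete solutions with this term-by-term balance appear in [5,6].

## 3 The Boltzmann equation near the unpolarized state

Write $P=P_0(1+\phi)$, and use the scalar product $\langle\psi,\phi\rangle=\int P_0\bar\psi\phi$ with norm $\|\cdot\|$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\lambda\le1$. Let $M_{\alpha\beta}=\langle k_\alpha,k_\beta\rangle$, which is invertible by assumption 3.

As in [4], a body force $F_0$ enters through a source of chains that is linear in $F_0\cdot n$ for an isotropic medium. We choose it so that $\nabla\cdot\sigma=F_0$. Equation (2) then becomes, exactly,

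$$(L+\lambda\,n\!\cdot\!\nabla)\phi=\Gamma(\phi,\phi)+\lambda\,F_0\cdot M^{-1}k,\tag{5}$$

where, for real functions,

$$\langle\psi,L\phi\rangle=\int W\,\Delta\psi\,\Delta\phi,\qquad\langle\psi,\Gamma(\phi,\phi)\rangle=-\int W\,\phi(k_1)\phi(k_2)\,\Delta\psi .\tag{6}$$

We extend $\Gamma$ to a symmetric bilinear map.

The operator $L$ is symmetric and nonnegative, and its null vectors are the functions $v\cdot k$. Let $\Pi$ be the orthogonal projector on them, and $\phi_\perp=\phi-\Pi\phi$. Expanding Eq. (6) gives

$$(L\phi)(k)=\omega\phi(k)+\frac2{P_0(k)}\int dk'\big[W(k,k')-W(k,k'-k)-W(k',k-k')\big]\phi(k').\tag{7}$$

By assumption 1, $\omega$ is bounded and the integral term has a bounded kernel relative to $P_0\,dk'$. That term is therefore compact. Since $\omega\ge\omega_{\min}$, Weyl's theorem shows that zero is an isolated eigenvalue, so

$$\|\phi_\perp\|^2\lesssim\langle\phi,L\phi\rangle .$$

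Thus $L^{-1}$ is bounded on the complement of the null vectors, which contains all even functions of $k$. Both $L$ and $\Gamma$ commute with $k\to-k$.

The Cauchy–Schwarz inequality and $W\le bP_0P_0$ give $\|\Gamma(\phi,\psi)\|\lesssim\|\phi\|\|\psi\|$. Also $\Pi\Gamma=0$, because $\Delta k=0$. Finally, $\Delta[(u\cdot k)^2]=-2(u\cdot k_1)(u\cdot k_2)$, so that

$$\Gamma(u\cdot k,u\cdot k)=\tfrac12L\,(u\cdot k)^2 .\tag{8}$$

The closure assumption of [4] will be replaced by an estimate valid at all wavelengths. Suppose $(L+iq\cdot n)\phi=s$ with real $q\ne0$, and put $\rho=\min(|q|,1)$.

The function $y=(q\cdot n)\Pi\phi$ is even, hence orthogonal to the null vectors. Assumption 3 gives $|q|\,\|\Pi\phi\|\lesssim\|y\|$. The scalar product of the equation with $y$ gives $\|y\|\lesssim\|s_\perp\|+(1+|q|)\|\phi_\perp\|$. Therefore

$$\rho\|\Pi\phi\|\lesssim\|s_\perp\|+\|\phi_\perp\| .$$

The real part of the scalar product with $\phi$ gives

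$$\|\phi_\perp\|^2\lesssim\|\phi_\perp\|\|s_\perp\|+\|\Pi\phi\|\|\Pi s\| .$$

Combining the two,

$$\rho\|\Pi\phi\|+\|\phi_\perp\|\lesssim\|s_\perp\|+\rho^{-1}\|\Pi s\| .\tag{9}$$

The adjoint operator obeys the same bound, so $L+iq\cdot n$ is invertible.

## 4 The hydrodynamic limit: elasticity without a closure

Two tensors govern the large scales:

$$C_{\alpha\beta\gamma\delta}=\langle\tau_{\alpha\beta},L^{-1}\tau_{\gamma\delta}\rangle,\qquad N_{\alpha\beta\gamma\delta}=\int dk\,P_0\,f^3n_\alpha n_\beta n_\gamma n_\delta .\tag{10}$$

The first has all the symmetries of an elastic tensor. It is positive definite on symmetric matrices, since $E\!:\!C\!:\!E\ge\|\tau\!:\!E\|^2/\|L\|$. The second is fully symmetric.

Consider a periodic box of unit size, with $P_0$ and $W$ fixed and $\lambda\to0$. Apply a load $F_0=\lambda^2F$, with $F$ smooth and of zero mean. Put $\phi=\lambda\psi$ and $\mathcal F=F\cdot M^{-1}k$, and prescribe the spatial mean of $\Pi\psi$ to be $\bar u\cdot k$. Equation (5) becomes

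$$(L+\lambda\,n\!\cdot\!\nabla)\psi=\lambda\Gamma(\psi,\psi)+\lambda^2\mathcal F .\tag{11}$$

We work in the Sobolev space $X=H^3$ of periodic functions of $r$ with values in $L^2(P_0)$. For $D\le3$, $\Gamma$ is a bounded bilinear map on $X$.

First take a given $h\in X$ with $\Pi h=0$. Let $G_\lambda(h,F)$ be the solution of $(L+\lambda n\cdot\nabla)\psi=\lambda h+\lambda^2\mathcal F$ for which $\Pi\psi$ has zero mean. Let $G_0(h,F)=v\cdot k$, where $v$ is the zero-mean solution of the elastic problem

$$\nabla\cdot\big(\langle\tau,L^{-1}h\rangle-C\!:\!\nabla v\big)=F .$$

Set $\eta=L^{-1}(h-\tau\!:\!\nabla v)$. The equation for $v$ says that $\Pi(n\cdot\nabla\eta)=\mathcal F$. Hence

$$(L+\lambda n\!\cdot\!\nabla)\big(G_\lambda-v\cdot k-\lambda\eta\big)=-\lambda^2(n\!\cdot\!\nabla\eta)_\perp .$$

Consider one Fourier mode $\xi$, with $q=\lambda\xi$, and measure sizes relative to the amplitudes of $h$ and $F$. Then $\eta=O(1)$.

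- If $0<|q|\le1$, the right side is $O(\lambda|q|)$, and Eq. (9) makes $G_\lambda-G_0$ of order $\lambda$.
- If $|q|\ge1$, Eq. (9) gives $G_\lambda=O(\lambda)$, while $v=O(1/|\xi|)=O(\lambda)$.
- If $\xi=0$, then $G_\lambda=\lambda L^{-1}h$ and $v=0$.

Summing over modes,

$$\|G_\lambda(h,F)-G_0(h,F)\|_X\lesssim\lambda\big(\|h\|_X+\|F\|_{H^3}\big).\tag{12}$$

Equation (11) is the fixed point problem $\psi=\Phi_\lambda(\psi)\equiv\bar u\cdot k+G_\lambda(\Gamma(\psi,\psi),F)$. By Eq. (12), $\Phi_\lambda-\Phi_0$ and its derivative are $O(\lambda)$ on bounded sets. The map $\Phi_0$ is compact, because $G_0$ gains one derivative and has finite rank in $k$. By Eq. (8), its fixed points are the functions $u\cdot k$ such that $u$ has mean $\bar u$ and

$$\nabla\cdot\Sigma=F,\qquad\Sigma=-C\!:\!\nabla u+\tfrac12N\!:\!uu .\tag{13}$$

We now prove existence for any $F$. A solution of $\psi=t\Phi_0(\psi)$, with $0\le t\le1$, obeys Eq. (13) with $N,F,\bar u$ multiplied by $t$. Multiply that equation by $u$ and integrate. The cubic term drops out, since

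$$N_{\alpha\beta\gamma\delta}(\nabla_\beta u_\alpha)u_\gamma u_\delta=\tfrac13\nabla_\beta(N_{\alpha\beta\gamma\delta}u_\alpha u_\gamma u_\delta).$$

Korn's inequality then gives $\|\nabla u\|_{L^2}\lesssim\|F\|_{L^2}$. Elliptic regularity gives $\|\nabla u\|_{L^p}\lesssim\|u\|_{L^{2p}}^2+\|F\|_{L^p}$. Using this with $p=3$ and then $p=4$ bounds $u$ in $L^\infty$, and differentiating the equation bounds it in every $H^s$. The Leray–Schauder degree of $1-\Phi_0$ on a large ball is therefore one.

For small $\lambda$, the equation $\psi'=\psi-(\Phi_\lambda-\Phi_0)(\psi)$ can be solved by contraction for $\psi'$ in this ball, with $\psi=\psi'+O(\lambda)$. Our problem becomes $\psi'=\Phi_0(\psi(\psi'))$. This is a compact map uniformly close to $\Phi_0$, so it has the same degree and has a fixed point.

The resulting density is positive. Explicitly,

$$P_0(k)\,\Gamma(\psi,\psi)(k)=\int dk'\big[W(k',k-k')\psi(k')\psi(k-k')-2W(k,k')\psi(k)\psi(k')\big].$$

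By assumption 1, the first term is at most $bP_0\|\psi\|^2$ in size, and the second is $P_0\psi(k)\,O(\|\psi\|)$. With Eq. (7), Eq. (11) takes the form $[\lambda n\cdot\nabla+\omega+O(\lambda)]\psi=O(1)$, uniformly in $k$ and $r$. At the extrema of $\psi$ in $r$ the gradient vanishes, so $|\psi|\lesssim1$. Hence $P=P_0(1+\lambda\psi)>0$ for small $\lambda$.

Any family of solutions bounded in $X$ satisfies $\psi=\Phi_0(\psi)+O(\lambda)$. By compactness, a subsequence converges to some $u\cdot k$ that solves Eq. (13). The even part of Eq. (11) gives the exact identity

$$\delta\sigma\equiv\langle\tau,\phi\rangle=\lambda^2\big\langle\tau,L^{-1}\big[\Gamma(\psi,\psi)_{\rm even}-n\!\cdot\!\nabla\psi_{\rm odd}\big]\big\rangle .\tag{14}$$

So $\delta\sigma/\lambda^2\to\Sigma$ in $H^2$, and hence uniformly.

To obtain a rate, call a solution $u$ *nondegenerate* if $\nabla\cdot(N\!:\!uw-C\!:\!\nabla w)=0$ has no nonzero solution $w$ of zero mean. The Fredholm alternative then makes $1-\Phi_0'(u\cdot k)$ invertible. Define $\psi_a=u\cdot k+\lambda\psi_2+\lambda^2\psi_3$, with

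$$\psi_2=\tfrac12(u\cdot k)^2-L^{-1}\tau\!:\!\nabla u,\qquad\psi_3=L^{-1}\big[2\Gamma(u\cdot k,\psi_2)-(n\!\cdot\!\nabla\psi_2)_\perp\big].$$

By Eqs. (8) and (13), $\psi_a$ solves Eq. (11) up to a remainder $\lambda^3h$, with $h$ bounded in $X$. Since $\psi_3$ is odd, $n\cdot\nabla\psi_3$ is even, and so $\Pi h=0$. Thus $\psi_a-\Phi_\lambda(\psi_a)=\lambda^2G_\lambda(h,0)=O(\lambda^2)$.

The inverse function theorem gives a locally unique solution $\psi=\psi_a+O(\lambda^2)$. Its odd part is $u\cdot k+O(\lambda^2)$ and its even part is $O(\lambda)$. Inserting these in Eq. (14) gives $\delta\sigma/\lambda^2=\Sigma+O(\lambda^2)$.

For small $F$, nondegeneracy is automatic. Multiply the equation for $w$ by $w$ and integrate. The contribution of $\bar u$ is a total derivative, which leaves

$$\|\nabla w\|_{L^2}^2\lesssim\|u-\bar u\|_{L^4}\|w\|_{L^4}\|\nabla w\|_{L^2}\lesssim\|F\|_{L^2}\|\nabla w\|_{L^2}^2 .$$

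Hence $w=0$. The same argument, applied to the difference of two solutions, gives uniqueness. We have proved the following.

*For every $F$ and $\bar u$, the nonlinear Boltzmann equation has a positive solution when $\lambda$ is small enough. Every family of solutions with $\psi$ bounded in $X$ converges, along a subsequence, to a solution of Eq. (13). Every nondegenerate solution of Eq. (13) is the limit of a locally unique family, for which*

$$J=\lambda Mu+O(\lambda^3),\qquad\delta\sigma=\lambda^2\Sigma+O(\lambda^4)\tag{15}$$

*uniformly in space. For small $F$, Eq. (13) has exactly one solution, and it is nondegenerate.*

With $U=\lambda u$, this is Eq. (1). For $\bar u=0$ and small $F$, the quadratic term is a correction of order $F^2$, and classical elasticity remains. In a sample of size $\ell$ at pressure $p$, this regime corresponds to $\delta\sigma/p\ll(\lambda/\ell)^2$.

Exact reversibility is not needed for the linear response. Multiply $S$ and $B$ by even symmetric factors within $\epsilon$ of unity. Since $L$ is invertible on even functions, the implicit function theorem gives an even homogeneous state within $O(\epsilon)$ of $P_0$. It is positive by the pointwise argument above. The new linearized operator satisfies $L'=L+O(\epsilon)$ and $\Pi L'=0$, and it commutes with $k\to-k$. It has odd null vectors $\pi_v=v\cdot k+O(\epsilon|v|)$, with $\Pi\pi_v=v\cdot k$.

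For $|q|\ge1$, Eq. (9) survives by a Neumann series. For $|q|\le1$, write $\phi=\pi_v+\phi'$ with $\Pi\phi'=0$. Then

$$(L'+iq\!\cdot\!n)\phi=(L+iq\!\cdot\!n)(v\cdot k+\phi')+iq\!\cdot\!n\,(\pi_v-v\cdot k)+(L'-L)\phi' .$$

The last two terms have no $\Pi$ component and have size $\epsilon(|q||v|+\|\phi'\|)$. They can be absorbed in the left side of Eq. (9), which thus holds with $\phi'$ in place of $\phi_\perp$. Invertibility follows by continuity in $\epsilon$.

The proof of Eq. (12) now applies with $\pi_v$ in place of $v\cdot k$, and with the tensor $\langle\tau_{\alpha\beta},L'^{-1}n_\gamma\pi_{e_\delta}\rangle=C_{\alpha\beta\gamma\delta}+O(\epsilon)$. For small $\epsilon$ the limit stays elliptic, and isotropic moduli stay positive.

## 5 A finite sample: the response to surface forces

Response functions are measured by loading a surface. We therefore consider the linearized version of Eq. (5) in a smooth bounded domain $\Omega$ with outward normal $m$. Write $\phi=\lambda\psi^-+\lambda^2\psi^+$, with $\psi^-$ odd and $\psi^+$ even in $k$. Then

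$$n\!\cdot\!\nabla\psi^-+L\psi^+=0,\qquad n\!\cdot\!\nabla\psi^++\lambda^{-2}L\psi^-=\mathcal F .\tag{16}$$

On the boundary we prescribe the density of chains regardless of orientation: $\psi^+=\psi_b$, with $\psi_b$ even in $k$ and smooth on $\bar\Omega$. This fixes the traction $t=\langle\tau,\psi_b\rangle\cdot m$, and any smooth traction can be so produced. We assume that $t$ and $F$ balance in total force and torque.

This differs from prescribing the ingoing chains, which does not fix the traction [5]. The non-elastic scaling mentioned in [6] for the isotropic six-fold state arises within that other formulation.

Let $V$ be the space of odd functions $w$ such that $w$ and $n\cdot\nabla w$ are square integrable. Define

$$I(g,w)=\int_\Omega\big[\langle n\!\cdot\!\nabla g,w\rangle+\langle g,n\!\cdot\!\nabla w\rangle\big],$$

which is a boundary term and vanishes when $g$ has compact support in $\Omega$. The boundary condition means $I(\psi^+-\psi_b,w)=0$ for all $w\in V$. Eliminating $\psi^+$ from Eq. (16) gives

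$$a(\psi^-,w)=\int_\Omega\langle\mathcal F,w\rangle-I(\psi_b,w),\tag{17}$$

$$a(w,w)=\int_\Omega\big[\langle n\!\cdot\!\nabla w,L^{-1}n\!\cdot\!\nabla w\rangle+\lambda^{-2}\langle w,Lw\rangle\big].$$

The form $a$ is symmetric and nonnegative. On $w=v\cdot k$ it reduces to $\int\nabla v\!:\!C\!:\!\nabla v$, twice the elastic energy.

For a general $w=v\cdot k+w_\perp$, let $E(v)$ be the symmetrized gradient of $v$. We have

$$\langle\tau,n\!\cdot\!\nabla w\rangle=\langle\tau,\tau\!:\!E(v)\rangle+\nabla_\beta\langle\tau n_\beta,w_\perp\rangle .$$

By assumption 3, $\|E(v)\|_{H^{-1}}\lesssim a(w,w)^{1/2}$. Korn's inequality in $L^2$ [13] states that the $L^2$ distance from $v$ to the rigid motions is at most a constant times $\|E(v)\|_{H^{-1}}$. After subtracting a rigid motion, and with norms now integrated over $\Omega$,

$$\|\Pi w\|+\|n\!\cdot\!\nabla w\|+\lambda^{-1}\|w_\perp\|\lesssim a(w,w)^{1/2}.\tag{18}$$

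The right side of Eq. (17) vanishes on rigid motions, by the balance of the loads. The Lax–Milgram theorem gives a solution, unique up to such motions. It minimizes $\frac12a(w,w)$ minus the right side of Eq. (17).

Let $u$ solve the elastic problem $\Sigma=-C\!:\!\nabla u$, $\nabla\cdot\Sigma=F$, $\Sigma\cdot m=t$. Put $\psi_0^+=-L^{-1}\tau\!:\!\nabla u$ and $\zeta=\psi_0^+-\psi_b$. Then

$$a(\psi^--u\cdot k,\,w)=\int_\Omega\langle\mathcal F-n\!\cdot\!\nabla\psi_0^+,w\rangle+I(\zeta,w).$$

The function $\mathcal F-n\cdot\nabla\psi_0^+$ has no $\Pi$ component, so the first term is $\lesssim\lambda\,a(w,w)^{1/2}$.

In the second term we may replace $\zeta$ by $\vartheta\zeta$. Here $\vartheta$ is a smooth function of the distance to the boundary, equal to one near the boundary and zero beyond a distance $\lambda$. Then $\|\vartheta\zeta\|\lesssim\lambda^{1/2}$ and $\|n\cdot\nabla(\vartheta\zeta)\|\lesssim\lambda^{-1/2}$.

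The $\Pi$ component of $n\cdot\nabla(\vartheta\zeta)$ is smaller. It is proportional to $\vartheta\nabla\cdot\langle\tau,\zeta\rangle+\langle\tau,\zeta\rangle\cdot\nabla\vartheta$. This is bounded in the layer, because $\langle\tau,\zeta\rangle\cdot m=0$ on the boundary, so its norm is $\lesssim\lambda^{1/2}$.

Equation (18) now gives $|I(\zeta,w)|\lesssim\lambda^{1/2}a(w,w)^{1/2}$. Choose $w=\psi^--u\cdot k$ and use $\psi^+-\psi_0^+=-L^{-1}n\cdot\nabla w$. We reach the following conclusion.

*At every $\lambda\le1$, the linear response to balanced loads obeys a minimum principle and has a unique stress field. This field converges to that of the elastic body with tensor $C$:*

$$\|\delta\sigma/\lambda^2-\Sigma\|_{L^2(\Omega)}\lesssim\lambda^{1/2}.\tag{19}$$

## 6 The elastic constants: a geometric Poisson ratio

When $C$ is isotropic, with bulk modulus $K$ and shear modulus $\mu$,

$$C_{\alpha\alpha\beta\beta}=D^2K,\qquad C_{\alpha\beta\alpha\beta}=DK+(D-1)(D+2)\mu .$$

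The Poisson ratio $\nu=(DK-2\mu)/[D(D-1)K+2\mu]$ can then be written

$$\nu=\frac{D+1-2\chi}{D^2-3+2\chi},\qquad\chi=\frac{C_{\alpha\beta\alpha\beta}}{C_{\alpha\alpha\beta\beta}} .\tag{20}$$

Since $K$ and $\mu$ are positive, every isotropic reversible network has $-1<\nu<1/(D-1)$.

More can be said if the three chains at a vertex are interchangeable, meaning that $W$ is invariant under permutations of $(k_1,k_2,-k_1-k_2)$. Define the Markov operator

$$(R\phi)(k)=\frac{\int dk'\,W(k,k')\phi(k')}{\int dk'\,W(k,k')},$$

which steps from a chain to one of its neighbours at a vertex. It is symmetric for the weight $\omega P_0=3\int dk'\,W$. For even $\phi$, with values $\phi_1,\phi_2,\phi_3$ on the three chains,

$$\int W(\phi_1+\phi_2-\phi_3)^2=\langle\phi,\omega(1-\tfrac23R)\phi\rangle,\qquad\int W(\phi_1+\phi_2+\phi_3)^2=\langle\phi,\omega(1+2R)\phi\rangle .$$

The first identity gives $L=\omega(1-\frac23R)$ on even functions. The second confines the spectrum of $R$ to $[-\frac12,1]$.

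Let $k^{(0)},k^{(1)},\dots$ be the stationary walk generated by $R$, and let $Z=\int\omega P_0$. Expanding $L^{-1}$ in a geometric series gives

$$C=Z\sum_{j\ge0}\big(\tfrac23\big)^j\;\mathbb E\Big[\frac\tau\omega(k^{(0)})\otimes\frac\tau\omega(k^{(j)})\Big].\tag{21}$$

Let $\theta_j$ be the angle between the lines of chains $0$ and $j$. Let $w_j>0$ be the product of their values of $f/\omega$. Then

$$\chi=\frac{\sum_j(2/3)^j\,\mathbb E[w_j\cos^2\theta_j]}{\sum_j(2/3)^j\,\mathbb E[w_j]}\le1 .\tag{22}$$

The Poisson ratio thus measures how quickly the network forgets its direction.

For a bound in the other direction, the spectrum of $R$ gives $\frac34\omega^{-1}\le L^{-1}\le3\omega^{-1}$ on even functions. Apply the upper bound to the trace of $\tau$ and the lower bound to its traceless part:

$$C_{\alpha\alpha\beta\beta}\le3\langle f,f/\omega\rangle,\qquad C_{\alpha\beta\alpha\beta}-\tfrac1DC_{\alpha\alpha\beta\beta}\ge\tfrac34\big(1-\tfrac1D\big)\langle f,f/\omega\rangle .$$

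Hence $\chi\ge(D+3)/4D$. Since $\nu$ decreases with $\chi$,

$$\frac13\le\nu\le\frac79\quad(D=2),\qquad\frac14\le\nu\le\frac37\quad(D=3).\tag{23}$$

The lower bounds are sharp. Take $P_0$ uniform on a ball, and $W$ uniform on the vertices whose three lines make angles less than $\theta_M$. The assumptions of Section 2 hold by the argument given there. We have $\theta_j\le j\theta_M$, and $\mathbb Ew_j\le\mathbb Ew_0$ by Cauchy–Schwarz. Therefore $1-\chi\le\theta_M^2\sum_jj^2(2/3)^j=30\,\theta_M^2$, which tends to zero with $\theta_M$.

The upper bound for $D=2$ is attained by the six-fold model, which also shows where the anomaly of [4] comes from. With splitting alone, the collision operator has eigenvalue $1-2\cos(\pi l/3)$ on the angular harmonic $l$. This is $-1$ for the pressure and $2$ for the shear. The two moduli have opposite signs and $\nu=5/3$, the value given by the formula of [4] for splitting at $60^\circ$. With merging, Eq. (6) squares these eigenvalues. One finds $K=3/2$, $\mu=3/16$ and $\nu=7/9$.

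As a check, Eq. (1) then gives $\delta\sigma_{zz}=-\frac{27}{16}\lambda\,\partial_zU_z+\frac98U_z^2$ for a laterally uniform vertical polarization. The same relation follows by expanding the exact slab equations (13) of [5] around their isotropic point.

## 7 Polarized networks: the return of the two peaks

We finally linearize Eq. (2) around any state $P_U$ of Eq. (4). Equation (3) holds for $P_U$, with $W$ multiplied by $e^{U\cdot(k_1+k_2)}$. The corresponding operator $L_U$ is symmetric in $L^2(P_U)$, has the same null vectors, and again has a gap.

Look for modes $(v\cdot k+\phi_\perp)e^{iq\cdot r}$ with $\lambda|q|$ small and $q$ possibly complex. Solving for $\phi_\perp$ by a Neumann series leaves

$$\big[iA(q)+\lambda\Lambda(q)+O(\lambda^2|q|^3)\big]v=0 .\tag{24}$$

The polynomial matrices $A$ and $\Lambda$ are given, for real $q$, by

$$A_{\alpha\gamma}=\int P_U\,(q\!\cdot\!n)k_\alpha k_\gamma,\qquad\Lambda_{\alpha\gamma}=\big\langle[(q\!\cdot\!n)k_\alpha]_\perp,\,L_U^{-1}[(q\!\cdot\!n)k_\gamma]_\perp\big\rangle_U .$$

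At $U=0$, parity gives $A=0$, and $\Lambda_{\alpha\gamma}=C_{\alpha\beta\gamma\delta}q_\beta q_\delta$ is positive definite. The equations are elliptic.

For $U\ne0$, take the $z$ axis along $U$. Since $P_0$ is even,

$$v\cdot A(e_z)v=\int P_0\,(v\cdot k)^2\,n_z\sinh(|U|k_z)>0$$

for $v\ne0$, by assumption 3. The leading order system is therefore symmetric hyperbolic, with $z$ as the time-like direction. This is the structure that Godunov associated with an entropy [14]. For any transverse direction $x$, the roots $c$ of $A(e_x-ce_z)v=0$ are real.

For a simple root, the implicit function theorem applied to Eq. (24) gives

$$q_z=-c\,q_x+i\lambda d\,q_x^2+O(\lambda^2q_x^3),\qquad d=\frac{v\cdot\Lambda(e_x-ce_z)v}{v\cdot A(e_z)v}.\tag{25}$$

Here $d>0$. Indeed, $(n_x-cn_z)\,v\cdot k$ is orthogonal to the null vectors by the definition of $c$, and it is nonzero by assumption 3. In two dimensions, such a branch carries a peak centred on $x=cz$ with variance $2\lambda dz$.

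In two dimensions both roots are always simple. A double root would require $A(q)=0$ for $q=e_x-ce_z$, whereas

$$q\cdot A(q)e_z=\int P_0f^2(q\cdot n)^2n_z\sinh(|U|k_z)>0 .$$

The two diffusive peaks found in [5] are thus not an artefact of discrete directions.

If $P_0$ is isotropic, a small change of $U$ produces stress increments that obey $\delta\sigma_{xx}=c_0^2\,\delta\sigma_{zz}$, with

$$c_0^2=\frac{\int P_0f^2n_x^2n_z\sinh(|U|k_z)}{\int P_0f^2n_z^3\sinh(|U|k_z)}\;\longrightarrow\;\frac13\qquad(U\to0).\tag{26}$$

The roots are $\pm c_0$, together with $0$ when $D=3$. This is the closure postulated in [1], now with a computed coefficient. A weakly polarized isotropic network transmits stress along a cone of half-angle $30^\circ$, whatever its rates. Comparing the first two terms of Eq. (24) places the crossover from elastic to hyperbolic behaviour at a depth of order $\lambda/(|U|f_{\max})$.

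## 8 Conclusion and extensions

A reversible network of splitting and merging force chains responds to small loads as a stable elastic body, although no displacement enters its definition. The elastic tensor is given by Eq. (10) for any texture, and the errors by Eqs. (15) and (19). Polarization makes the same network hyperbolic at large scales. Equations (21) and (22) involve only the statistics of chains and vertices, so they could be tested on photoelastic images.

The results have definite limits. Equation (2) is our starting point, and we have not derived it from a grain-scale model. It neglects correlations between chains and keeps three-chain vertices in three dimensions. Our rates describe a packing prepared at a given pressure, so they generally contain a force scale. Continuous models with purely angular rates, the unbounded force hierarchies of [6], and strongly irreversible rates are not covered, and for them the question of [7] remains open. Finally, the nonlinear limit is proved in a periodic box and the surface problem in linear response. Combining the two is the natural next step toward the sandpile.
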